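\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rema}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fu}{\mathfrak{u}}

\begin{document}

\title[Change of variables on a superannulus]{Superconformal change of
variables on a superannulus for any number of supersymmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Change of variables formulas are obtained for vertex superalgebras with $N$
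superconformal symmetries, for every $N\geq 0$. For an invertible
superconformal map $H$ of a superannulus, all operators between two modules
which implement $H$ are determined. They correspond bijectively to the
homomorphisms from the first module to a spectral flow of the second. For
$N=1$ this adds uniqueness, general modules and the Ramond sector to a theorem
of Barron. On a nontrivial irreducible module, all homotopically trivial $H$
are implemented if $N\leq 2$. For $N=3$ this is so exactly for the integrable
modules, and for the full contact algebra with $N\geq 4$ it is never so.
\end{abstract}

\maketitle

\section{Introduction}

In this paper, we determine all solutions $U$ of the change of variables
formula
\begin{equation}\label{main}
U\,Y(u,Z)v=Y(R_H(Z)u,H(Z))\,Uv .
\end{equation}
Here $H$ is an invertible superconformal map of a superannulus with $N$ odd
coordinates, $R_H(Z)$ is the action of the jet of $H$ at $Z$ on a
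superconformal vertex superalgebra $V$, and $U$ maps a $V$-module $M_1$ to the
algebraic completion of a $V$-module $M_2$. Barron \cite{B1} constructed one
solution when $N=1$ and $M_1=M_2=V$. We prove that for every $N$ the space of
solutions is isomorphic to
\[\Hom_V(M_1,M_2^\lambda),\]
where $\lambda$ is a cocharacter attached to $H$ and $M_2^\lambda$ is the
corresponding spectral flow of $M_2$. The weight spaces of $V$ need not be
finite-dimensional, and the weights of $V$ need not be bounded below.

The sections are arranged in the following way. Sections \ref{prelim} and
\ref{vosa} introduce superconformal maps and superconformal vertex
superalgebras. In Section \ref{results}, we state the formulas at zero and at
infinity, the classification on an annulus (Theorem \ref{thmA}), and the
resulting criterion for irreducible modules (Theorem \ref{thmB}). The formulas
at zero and infinity are proved in Section \ref{formal}, and the two theorems in
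Sections \ref{annulus} and \ref{exist}. In Section \ref{ext}, we extend the
classification to the large $N=4$ algebra, where a continuous modulus enters,
and to twisted sectors for $N\leq 3$.

The formulas for $N=0$ are due to Huang \cite{Hu}. Heluani \cite{He} proved the
formula for coordinate changes at zero in the setting of the SUSY vertex
algebras of \cite{HK}. Barron \cite{B2} asked for the general formulas for
$N=2$, including those at infinity. The idea of treating an annulus by factoring
$H$ into a map at zero and a map at infinity comes from \cite{Hu} and \cite{B1}.
It rests on the uniqueness of the supersphere \cite{CR}, which fails for
$N\geq2$ (see \cite{B3}), so in general a middle factor remains. We identify one
part of this factor with Li's spectral flow \cite{L}. Related facts about
conformal blocks are the description of two-point blocks in \cite{NT} and the
twisting by principal bundles in \cite{FB} and \cite{AFW}. The other part occurs
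for $N\geq4$ and need not act on either module. The main new step, Proposition
\ref{conv}, shows that it nevertheless acts on the solutions of (\ref{main}) by
a convergent series.

We do not study products of the operators $U$; for these in unitary
representations, see \cite{HT} for $N=0$ and \cite{N} for $N=1$. The small $N=4$
algebra and the twisted sectors for $N\geq4$ are not treated here.

\section{Preliminaries}\label{prelim}

\subsection{Superconformal superfunctions}

Let $\Lambda=\Lambda^0\oplus\Lambda^1$ be a complex Grassmann algebra on
finitely many generators, with maximal ideal $\fm$. Let $Z=(z,\theta)$, where
$z$ is even and $\theta=(\theta^1,\dots,\theta^N)$ is odd. Put
$\theta\cdot\rho=\sum_i\theta^i\rho^i$ and
$D_i=\partial_{\theta^i}+\theta^i\partial_z$. A {\it superfunction} is a sum
$f=\sum_If_I(z)\theta^I$ over the subsets $I$ of $\{1,\dots,N\}$. The $f_I$ are
$\Lambda$-valued holomorphic functions on a domain, or formal Laurent series in
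$z$ or in $z^{-1}$. We call $f$ {\it complex} if the $f_I$ are $\C$-valued, and
{\it regular} if they are power series in $z$. A map
$H=(\tilde z,\tilde\theta)$ is {\it superconformal} if
$D_i\tilde z=\tilde\theta\cdot D_i\tilde\theta$ for all $i$.

Fix a connected covering group $G$ of $SO(N,\C)$.

\begin{defn}
A {\it change of variables} is a superconformal map $H$ together with a {\it
reduction} $(h,r,g)$. Here $h(z)$ is injective, $r(z)$ and $g(z)$ take values in
$\C^\times$ and $G$, we have $r^2=h'$, and
\[\tilde z\equiv h(z),\qquad \tilde\theta\equiv r(z)g(z)\theta\]
modulo $\fm$ and terms at least quadratic in $\theta$. The reduction of
$H_1\circ H_2$ is $(h_1\circ h_2,(r_1\circ h_2)r_2,(g_1\circ h_2)g_2)$.
\end{defn}

Modulo $\fm$, the linear part of $\tilde\theta$ is always $\sqrt{h'}$ times an
orthogonal matrix, and $\sqrt{h'}$ is single-valued on the annuli considered
below. Thus, for $G=SO(N,\C)$ and injective $h$, the existence of a reduction is
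no condition if $N$ is odd. If $N$ is even, it says that $H$ preserves the
orientation of the odd directions.

Every triple is a reduction, namely that of
\begin{equation}\label{E}
E_{h,r,g}(Z)=\bigl(h(z),\,r(z)(1-\beta)^{-1/2}g(z)\theta\bigr),\qquad
\beta=(g\theta)\cdot(g'\theta).
\end{equation}
Indeed, if $\tilde\theta=\nu g\theta$ with $\nu$ even, then
$\tilde\theta\cdot D_i\tilde\theta=\nu^2(1-\beta)\theta^i$. For constant $r$ and
$g$ we write $\ell_{r,g}(Z)=(r^2z,rg\theta)$. For a cocharacter
$\lambda:\C^\times\to G$ we write $\sigma_\lambda=E_{\id,1,\lambda}$.

\subsection{Hamiltonians and flows}

A {\it Hamiltonian} is an even superfunction. The infinitesimal superconformal
maps are the derivations
\[X_f=f\partial_z+\tfrac12\sum_i(D_if)D_i\]
with $f$ a Hamiltonian, and $f=X_fz+\theta\cdot X_f\theta$. We have
$[X_{f_1},X_{f_2}]=X_{\{f_1,f_2\}}$, where
$\{f_1,f_2\}=X_{f_1}f_2-f_2\partial_zf_1$. This bracket is graded by the {\it
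degree}
\[\deg z^a\theta^I=a+|I|/2-1 .\]
We write $\Fl(f)=(e^{X_f}z,e^{X_f}\theta)$ for the flow at time one.

If the pull-back $H^*$ is unipotent with respect to a complete filtration, then
$H$ is a flow. In fact $(H^*)^t$ is polynomial in $t$ modulo each step of the
filtration. It is superconformal for integral $t$, hence for all $t$, and so
$\log H^*$ is of the form $X_f$.

Give each $\theta^i$ {\it height} one and each generator of $\Lambda$ height
two. Let $\fn^k$ consist of the Hamiltonians whose terms have height at least
$k+2$, and let $\fn=\fn^1$. Then $\{\fn^k,\fn^l\}\subset\fn^{k+l}$, so $\fn$ is
nilpotent. We will need the Lie algebra
\[\fu=\operatorname{span}_\C\{z^a\theta^I\;|\;a\in\mathbb Z,\ |I|\geq4\text{
even}\}\subset\fn ,\]
which is zero for $N\leq3$.

\begin{lem}\label{unip}
The changes of variables with reduction $(\id,1,1)$ are the $\Fl(f)$ with
$f\in\fn$. The maps (\ref{E}) are closed under composition. For a function
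$b(z)$ with values in $\mathfrak{so}(N)$, we have
$\Fl(\theta\cdot b\theta)=E_{\id,1,\exp b}$.
\end{lem}

\begin{proof}
If the reduction is trivial, then $H^*-1$ raises height, which gives the first
statement. Let $f\in\fn$ be complex and nonzero, and let $f_l$ be its part of
lowest degree $l\geq4$ in $\theta$. Then
$e^{X_f}z=z+(1-l/2)f_l+\cdots\neq z$. Hence a complex change of variables with
$\tilde z=h(z)$ is determined by its reduction, which gives the second
statement. In particular the $E_{\id,1,\exp tb}$ form a one-parameter group, and
its Hamiltonian is $\theta\cdot b\theta$.
\end{proof}

\subsection{Changes of variables at zero and at infinity}

A {\it jet} is a regular formal change of variables fixing the origin. Filter
power series by giving $z$ and $\theta^i$ the orders $1$ and $1/2$. By the
superconformal condition the leading part of a jet is linear, so every jet is
uniquely $\ell_{r,g}\circ\Fl(f)$ with $f$ regular of positive degree (cf.\
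\cite{He}). Here $r$ and $g$ may have nilpotent parts.

A formal change of variables $F$ whose coefficients are Laurent series in $z$ is
{\it inner} if it is a jet modulo $\fm$. Thus the soul of $F$ may have poles,
and
\begin{equation}\label{inner}
F=\Fl(f_1)\circ\ell_{r,g}\circ\Fl(f_2),
\end{equation}
where $f_1\equiv0$ modulo $\fm$, $(r,g)\in\C^\times\times G$, and $f_2$ is
regular of positive degree. A formal change of variables is {\it outer} if it is
$\Fl(f)$, where $f$ is a Laurent series in $z^{-1}$ whose terms have negative
degree. Both classes are groups. We say that $F$ is inner on a domain containing
$0$ if it is a change of variables on the punctured domain, meromorphic at $0$,
with inner expansion. Outer maps on a domain containing $\infty$ are defined
likewise.

\section{Superconformal vertex superalgebras}\label{vosa}

Let $K_N$ be the contact Lie conformal superalgebra. It is free over $\C[L(-1)]$
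on generators $\tau_I$ of parity $|I|$ and weight $2-|I|/2$. We normalize them
so that the modes
\[\pi(f)=\sum_I\Res_z f_I(z)Y(\tau_I,z)\]
satisfy
\begin{equation}\label{bracket}
[\pi(f_1),\pi(f_2)]=-\pi(\{f_1,f_2\}).
\end{equation}
Its derived algebra $K_N'$ is simple, and equals $K_N$ for $N\neq4$ \cite{FK}.
Let $\widehat K_N=K_N\oplus\C\mathbf 1$ be a central extension graded by weight,
with $\mathbf 1$ of weight zero. In $\widehat K_N$, (\ref{bracket}) holds up to
scalars, and it holds exactly for regular $f_1,f_2$. For
$b\in\mathfrak{so}(N)$ there is a current $J^b$ of weight one with modes
$J^b(n)=\pi(z^n\theta\cdot b\theta)$. These modes satisfy the relations of the
affine Lie algebra of $\mathfrak{so}(N)$.

\begin{defn}
An {\it $N$-superconformal vertex superalgebra} is a conformal vertex
superalgebra $V=\coprod_{n\in\frac12\mathbb Z}V_{(n)}$ over $\Lambda$ with a
homomorphism $\widehat K_N\to V$ sending $\mathbf 1$ to the vacuum and
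$\tau_\emptyset$ to the conformal vector $\omega$. We require that each vector
lie in a finite-dimensional $\Lambda$-submodule stable under all modes
$(\tau_I)_a$ with $a\geq0$ and $\deg z^a\theta^I\geq0$.
\end{defn}

We choose $G$ so that the action of the $J^b(0)$ on $V$ integrates to $G$; the
universal cover always serves. The finiteness requirement is automatic if $V$ is
{\it grading-restricted}, that is, has finite-dimensional weight spaces and
weights bounded below. So the $N=1$ NS-VOSAs of \cite{B1} over $\Lambda$ are
included, with $\tau_{\{1\}}=-\tau/2$. For every $N$ the requirement also holds
in the universal enveloping vertex algebra of $\widehat K_N$, since each step of
its Poincar\'e--Birkhoff--Witt filtration is grading-restricted and stable under
the modes in question.

By a {\it module} we mean a weak module $M=\coprod_{n\in\C}M_{[n]}$, graded by
generalized eigenspaces of $L(0)$, such that
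$M^{\leq x}=\coprod_{\operatorname{Re}n\leq x}M_{[n]}$ is finite-dimensional for
every real $x$. Put $\bar M=\prod_nM_{[n]}$. For $v\in\bar M$, each weight
component of $Y(u,z)v$ is a Laurent series in $z^{-1}$. Maps between modules are
even and $\Lambda$-linear; odd maps are covered by reversing the parity of the
target.

\begin{lem}\label{split}
For $N\geq4$ the extension $\widehat K_N$ splits, and the currents have level
zero.
\end{lem}

\begin{proof}
Let $\tau=\tau_{\{1,\dots,N\}}$. No vector of $\widehat K_N$ has lower weight,
so the regular modes of positive degree kill $\tau$. The perfect Lie algebra
$\mathfrak{so}(N)$ maps $\tau$ into $\C\mathbf 1$, and hence kills it. So the
ideal generated by $\tau$ is spanned by the vectors
$L(-1)^n(\tau_{\{i_1\}})_0\cdots(\tau_{\{i_l\}})_0\tau$ with $i_1<\dots<i_l$.
These project to a basis of $K_N$, so the ideal is a graded complement to
$\C\mathbf 1$. It contains the currents, and therefore $J^a(1)J^b=0$.
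\end{proof}

For $N\geq4$ we accordingly take the $\tau_I$ in this complement, so that there
are no central terms. This does not change $\pi(f)$ for regular $f$.

Let $W=(w,\rho)$ be a second set of variables. The translations
$T_Z(W)=(w+z+\rho\cdot\theta,\rho+\theta)$ preserve the $D_i$, and
$T_Z\circ T_W=T_{T_Z(W)}$. Put $S_i=-2(\tau_{\{i\}})_0$, so that
$[S_i,S_j]=2\delta_{ij}L(-1)$. Define
\[Y(u,Z)=Y(e^{\theta\cdot S}u,z),\qquad \cT(W)=e^{wL(-1)+\rho\cdot S}.\]
For nilpotent $W$ and any Hamiltonian $f$ we then have
\begin{eqnarray}
Y(\cT(W)u,Z)&=&Y(u,T_Z(W)),\label{shift}\\
{}[\pi(f),Y(u,Z)]&=&Y(\pi(f\circ T_Z)u,Z),\label{comm}
\end{eqnarray}
where $f\circ T_Z$ is expanded as a regular Hamiltonian in $W$. Equation
(\ref{shift}) follows from the $L(-1)$-derivative property. At $\theta=0$,
(\ref{comm}) is the usual commutator formula. The general case follows because
$e^{-\theta\cdot S}\pi(f)e^{\theta\cdot S}=\pi(f\circ T_{(0,\theta)})$ for
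regular $f$, by (\ref{bracket}).

By the finiteness requirement, (\ref{bracket}) integrates to a representation of
the group of jets on $V$,
\[\gamma(\ell_{r,g}\circ\Fl(f))=r^{2L(0)}\,g\,e^{\pi(f)},\]
also after extension of scalars. For a change of variables $H$ put
\[R_H(Z)=\gamma\bigl(T_{H(Z)}^{-1}\circ H\circ T_Z\bigr).\]
The linear part of this jet is lifted to $\C^\times\times G$ in the unique way
which agrees with $(r(z),g(z))$ modulo nilpotents. Each $R_H(Z)u$ is a finite
sum of vectors multiplied by superfunctions, and
\begin{equation}\label{chain}
R_{H_1\circ H_2}(Z)=R_{H_1}(H_2(Z))\,R_{H_2}(Z).
\end{equation}
For $N=1$, the operators $\gamma_\Theta$ and $\xi_\Theta$ of \cite{B1} are
instances of $R_H(Z)$.

Let $\lambda(z)=z^b$ be a cocharacter and $J=J^b$. Since
$\lambda(z+w)=\lambda(z)\exp(b\log(1+w/z))$, Lemma \ref{unip} gives
\begin{equation}\label{Delta}
R_{\sigma_\lambda}(z,0)=\Delta(J,z):=z^{J(0)}\exp\biggl(\sum_{n\geq1}
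\frac{(-1)^{n-1}}{n}z^{-n}J(n)\biggr).
\end{equation}
This is the operator of \cite{L}. The {\it spectral flow} $M^\lambda=M^J$ is the
space $M$ with vertex operators $Y(\Delta(J,z)u,z)$.

\section{Superconformal change of variables formulas}\label{results}

Let $V$ be an $N$-superconformal vertex superalgebra. This section contains the
statements; the proofs follow in Sections \ref{formal}--\ref{exist}.

\subsection{Change of variables at zero and at infinity}

\begin{prop}\label{zero}
Let $F$ be inner, and let $M$ be a module or $V$ itself. There is an invertible
operator $\gamma_F$ on $M$ such that
\[\gamma_FY(u,Z)=Y(R_F(Z)u,F(Z))\gamma_F\qquad\text{for }u\in V.\]
If $M=V$ and $F$ is a jet, one may take $\gamma_F=\gamma(F)$.
\end{prop}

\begin{prop}\label{infty}
Let $F=\Fl(f)$ be outer and let $M$ be a module. The invertible operator
$\xi_F=e^{\pi(f)}$ on $\bar M$ satisfies
\[\xi_FY(u,Z)=Y(R_F(Z)u,F(Z))\xi_F\qquad\text{for }u\in V.\]
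\end{prop}

For jets and $M=V$, the first of these is the formula of \cite{Hu}, \cite{B1}
and \cite{He}.

\subsection{Change of variables in an annulus}

An {\it annulus} is a doubly connected domain $A\subset\C^\times$ separating $0$
from $\infty$. Let $A_0$ and $A_\infty$ be the unions of $A$ with the
complementary components containing $0$ and $\infty$, respectively. From now on,
$H$ is a change of variables on $A$ such that $h$ maps $A$ onto an annulus $A'$
and preserves winding numbers about $0$.

\begin{defn}\label{impl}
For modules $M_1,M_2$, let $\cI(H)=\cI(H;M_1,M_2)$ be the space of maps
$U:M_1\to\bar M_2$ such that for all $u\in V$ and $v\in M_1$, in each weight
component:
\begin{enumerate}
\item $UY(u,z)v$ is the expansion at $0$ of a function holomorphic on
$A_0\setminus\{0\}$;
\item $Y(u,z)Uv$ is the expansion at $\infty$ of a function holomorphic on
$A'_\infty\setminus\{\infty\}$;
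\item these functions satisfy (\ref{main}) on $A$.
\end{enumerate}
We say that such $U$ {\it implement} $H$.
\end{defn}

\begin{rema}
Analytic continuation cannot be avoided here. If $V$ is grading-restricted, then
$U=e^{L(1)}$ implements $(z/(1-z),\theta/(1-z))$ whenever $1\notin A_0$. The
weight two component of $UY(\omega,z)\mathbf 1$ is $(1-z)^{-4}\omega$. Its
series diverges for $|z|>1$, and $A$ may contain such points.
\end{rema}

Gluing $A_0$ to $A'_\infty$ by $h$ gives a Riemann sphere, and $g$ is the
transition function of a principal $G$-bundle on it. By Grothendieck's theorem
\cite{G}, a principal bundle on the sphere with connected reductive structure
group is given by a cocharacter $\lambda$, unique up to conjugacy. We call
$\lambda$ the {\it type} of $H$. The only nonreductive case is $N=2$ and $G=\C$,
where all bundles and cocharacters are trivial.

\begin{lem}\label{factor}
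There are an annulus $B$, a representative $\lambda$ of the type of $H$, and
$f\in\fu$ such that
\begin{equation}\label{fact}
H=F_\infty\circ\sigma_\lambda\circ\Fl(f)\circ F_0 .
\end{equation}
Here $F_0$ is inner on $A_0$ and its body maps $(A_0,A)$ onto $(B_0,B)$, while
$F_\infty$ is outer on $B_\infty$ and its body maps $(B_\infty,B)$ onto
$(A'_\infty,A')$.
\end{lem}

\begin{thm}\label{thmA}
Let $N\geq0$, let $M_1$ and $M_2$ be modules, and factor $H$ as in (\ref{fact}).
For $\phi\in\Hom_V(M_1,M_2^\lambda)$ and $v\in M_1$, the series
$\phi\,e^{\pi(f)}v=\sum_n\phi\,\pi(f)^nv/n!$ converges absolutely in each weight
component. The map
\[\Hom_V(M_1,M_2^\lambda)\longrightarrow\cI(H;M_1,M_2),\qquad
\phi\longmapsto\xi_{F_\infty}\circ\bigl(\phi\,e^{\pi(f)}\bigr)\circ
\gamma_{F_0}\]
is a bijection.
\end{thm}

\begin{rema}
For $N\leq1$, both $\lambda$ and $f$ are trivial. With $M_1=M_2=V$ and $\phi=1$
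we recover the operator of the annulus formula in \cite[Section 8]{B1}. Theorem
\ref{thmA} shows that it is the only one, up to an endomorphism of the module
$V$. For $N=2$ and $G=SO(2,\C)$, the type is the winding number of $g$, and
$M^\lambda$ is the usual spectral flow.
\end{rema}

For $N=3$ the currents form the affine algebra $\widehat{\mathfrak{sl}}_2$. A
module is {\it integrable} if $J^e(n)$ is locally nilpotent for all nilpotent
$e$ and all $n$.

\begin{thm}\label{thmB}
Let $V=\Lambda\otimes V^\circ$ and $M=\Lambda\otimes M^\circ$, where $V^\circ$
is $N$-superconformal over $\C$ and $M^\circ$ is an irreducible $V^\circ$-module
on which $Y(\omega,z)\neq0$. Suppose that $g:A\to G$ is homotopically trivial.
\begin{enumerate}
\item If $N\leq2$, then $\cI(H;M,M)\neq0$.
\item If $N=3$, then $\cI(H;M,M)\neq0$ if and only if $H$ has trivial type or
$M$ is integrable. Integrability forces the central charge to lie in
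$\frac32\mathbb Z_{\geq0}$.
\item If $N\geq4$, then $\cI(H;M,M)\neq0$ if and only if $H$ has trivial type.
\end{enumerate}
Whenever $\cI(H;M,M)$ is nonzero, it is isomorphic to $\Hom_V(M,M)$.
\end{thm}

For $N\geq3$ and $\lambda$ a coroot, $\sigma_\lambda$ is homotopically trivial
and has nontrivial type. So the obstructions in (2) and (3) do occur.

\section{Formal algebraic proofs at zero and at infinity}\label{formal}

As in \cite{Hu} and \cite{B1}, we exponentiate a bracket formula.

\begin{lem}\label{flow}
Let $f$ be a Hamiltonian whose coefficients are Laurent series in $z$, and let
$H_t=\Fl(tf)$. On any weak module, as power series in $t$,
\begin{equation}\label{floweq}
e^{t\pi(f)}Y(u,Z)=Y(R_{H_t}(Z)u,H_t(Z))\,e^{t\pi(f)} .
\end{equation}
\end{lem}

\begin{proof}
Let $\delta$ be even with $\delta^2=0$. Write $f\circ T_Z=f_-+f_+$, where $f_-$
has negative degree and $f_+$ has nonnegative degree in $W$. The flow of
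$\delta f_-$ is a translation $T_{W_0}$ with $\cT(W_0)=1+\delta\pi(f_-)$, and
\[T_Z^{-1}\circ H_\delta\circ T_Z=T_{W_0}\circ\Fl(\delta f_+).\]
Hence $H_\delta(Z)=T_Z(W_0)$ and $R_{H_\delta}(Z)=1+\delta\pi(f_+)$. By
(\ref{shift}) and (\ref{comm}),
\[Y(R_{H_\delta}(Z)u,H_\delta(Z))=Y(u,Z)+\delta[\pi(f),Y(u,Z)].\]
Since $H_{t+\delta}=H_\delta\circ H_t$, (\ref{chain}) shows that
$\Psi(t)=Y(R_{H_t}(Z)u,H_t(Z))$ satisfies $d\Psi/dt=[\pi(f),\Psi]$. This gives
(\ref{floweq}).
\end{proof}

\begin{rema}\label{eval}
Suppose that $\pi(f)$ is locally finite, and that the coefficients of $H_t$ and
$R_{H_t}(Z)u$ are entire in $t$, with poles of bounded order in $z$. Apply
(\ref{floweq}) to a vector. Each coefficient on either side is then an entire
function with values in a finite-dimensional space, so we may put $t=1$.
\end{rema}

\begin{proof}[Proof of Proposition \ref{zero}]
Use (\ref{inner}). Since $\C^\times\times G$ is connected, $\ell_{r,g}$ is a
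composite of flows of Hamiltonians $az+\theta\cdot b\theta$ with $a$ and $b$
constant. The modes of these Hamiltonians are locally finite, $\pi(f_1)$ is
nilpotent, and $\pi(f_2)$ is locally nilpotent. So Remark \ref{eval} applies to
each factor, and by (\ref{chain}) the product of the exponentials serves as
$\gamma_F$. If $F$ is a jet, all the factors are jets, and on $V$ the product is
$\gamma(F)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{infty}]
The operator $\pi(f)$ raises weights by at least $1/2$. So each component of
$e^{t\pi(f)}v$ is polynomial in $t$ and involves finitely many components of
$v$. By homogeneity, each coefficient of a component of (\ref{comm}) involves
finitely many terms of $f$ and of $v$. Hence (\ref{comm}), and with it the proof
of Lemma \ref{flow}, is valid on $\bar M$. All coefficients in (\ref{floweq})
are polynomial in $t$, and we put $t=1$.
\end{proof}

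\section{Proof of the classification in an annulus}\label{annulus}

\subsection{Factorization and removal of the inner and outer factors}

\begin{proof}[Proof of Lemma \ref{factor}]
Uniformizing the glued sphere gives injective maps $p$ on $A_0$ and $q$ on
$A'_\infty$ with $p=q\circ h$ on $A$, $p(0)=0$, and $q(z)=z+O(1)$ at infinity.
Put $B=p(A)$. By the definition of the type,
\[g\circ p^{-1}=g_\infty\,\lambda\,g_0,\]
with $g_0$ and $g_\infty$ holomorphic on $B_0$ and $B_\infty$. Conjugating
$\lambda$, we may assume that $g_\infty(\infty)=1$. Choose the root $r_\infty$
of $(q^{-1})'$ with $r_\infty(\infty)=1$, and the root $r_0$ of $p'$ with
$(r_\infty\circ p)r_0=r$. Then $E_0=E_{p,r_0,g_0\circ p}$ is inner and
$E_\infty=E_{q^{-1},r_\infty,g_\infty}$ is outer. By Lemma \ref{unip},
\[H=E_\infty\circ\sigma_\lambda\circ n\circ E_0\]
with $n\in\Fl(\fn)$ defined on $B$.

Consider three subalgebras of $\fn$. The first, $\fa_\infty$, consists of the
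Hamiltonians holomorphic on $B_\infty$ and $O(z^{-d})$ at infinity. Conjugation
by $\sigma_\lambda$ changes orders of vanishing by a bounded amount, so we can
fix $d\geq1$ with
$\sigma_\lambda\circ\Fl(\fa_\infty)\circ\sigma_\lambda^{-1}$ consisting of outer
maps. The second is $\fu$. The third, $\fa_0$, consists of the Hamiltonians
holomorphic on $B_0\setminus\{0\}$, meromorphic at $0$, and regular modulo
$\fm$. Its flows are inner.

By the Cauchy integral formula, a holomorphic function on $B$ is the sum of one
on $B_\infty$ which is $O(z^{-d})$, a Laurent polynomial, and one on $B_0$. So
each $\fn^k$ is the sum of its intersections with the three subalgebras. Since
$\Fl(\fn^k)$ is central modulo $\Fl(\fn^{k+1})$, induction on $k$ gives
$n=n_\infty\circ\Fl(f)\circ n_0$ with $n_\infty\in\Fl(\fa_\infty)$, $f\in\fu$
and $n_0\in\Fl(\fa_0)$. Take $F_0=n_0\circ E_0$ and
$F_\infty=E_\infty\circ\sigma_\lambda\circ n_\infty\circ\sigma_\lambda^{-1}$.
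\end{proof}

\begin{lem}\label{transport}
Let $P=\sigma_\lambda\circ\Fl(f)$, considered on $B$. Then
$U\mapsto\xi_{F_\infty}U\gamma_{F_0}$ is a bijection from $\cI(P)$ to $\cI(H)$.
\end{lem}

\begin{proof}
Let $U\in\cI(P)$ and $U'=\xi_{F_\infty}U\gamma_{F_0}$. By Propositions
\ref{zero} and \ref{infty},
\begin{eqnarray*}
U'Y(u,Z)v&=&\xi_{F_\infty}\,UY(R_{F_0}(Z)u,F_0(Z))\,\gamma_{F_0}v,\\
Y(u,Z)U'v&=&\xi_{F_\infty}\,Y(R_{F_\infty^{-1}}(Z)u,F_\infty^{-1}(Z))U\,
\gamma_{F_0}v .
\end{eqnarray*}
Each component of the value of $\xi_{F_\infty}$ involves finitely many
components of its argument. So conditions (1) and (2) of Definition \ref{impl}
pass from $U$ to $U'$, and (3) follows from (\ref{chain}). The same argument
applies to $F_0^{-1}$, $F_\infty^{-1}$ and the inverse operators.
\end{proof}

\subsection{The spectral flow factor}

Call $P$ {\it polynomial} if it is a composite of maps $\sigma_\lambda$, flows
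of Laurent polynomials in $\fn$, and flows of Hamiltonians
$z^n\theta\cdot e\theta$ with $e$ nilpotent. Then $P^{\pm1}$ and
$R_{P^{\pm1}}(Z)u$ have Laurent polynomial coefficients.

For such $P$, a map $U$ lies in $\cI(P)$ if and only if (\ref{main}) holds for
$P$ coefficient by coefficient. Indeed, if $U\in\cI(P)$, then each component of
the two sides glues to a rational function with poles only at $0$ and $\infty$.
Conversely, the exponents of $z$ are bounded below on the left and above on the
right. So equality of coefficients makes both sides Laurent polynomials, and
inverting $P$ shows the same for $Y(u,z)Uv$.

\begin{lem}\label{base}
We have $\cI(\sigma_\lambda)=\Hom_V(M_1,M_2^\lambda)$.
\end{lem}

\begin{proof}
Write $\sigma=\sigma_\lambda$ and $\Delta(z)=R_\sigma(z,0)$, and note that
$\sigma(z,0)=(z,0)$. Fix $z\neq0$ and let
$j=T_{(z,0)}^{-1}\circ\sigma\circ T_{(z,0)}$. Apply the formula of Proposition
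\ref{zero} for the jet $j$ to the vacuum, and evaluate at $(0,\theta)$. This
gives
\[\Delta(z)e^{\theta\cdot S}u=\cT(j(0,\theta))R_\sigma(Z)u .\]
By (\ref{shift}), it follows that
$Y(R_\sigma(Z)u,\sigma(Z))=Y(\Delta(z)e^{\theta\cdot S}u,z)$. Hence (\ref{main})
for $\sigma$ is equivalent to
\begin{equation}\label{hom}
UY(u,z)=Y(\Delta(z)u,z)U\qquad\text{for all }u\in V.
\end{equation}

In view of (\ref{Delta}), it remains to show that (\ref{hom}) implies
$U(M_1)\subset M_2$. Since $J(0)\omega=0$, we have
$\Delta(z)^{-1}\omega=\sum_iz^{-i}u_i$ with $u_i\in V_{(2-i)}$. The coefficient
of $z^{-2}$ in $Y(\omega,z)U=UY(\Delta(z)^{-1}\omega,z)$ therefore reads
$L(0)U=UO$, where $O$ preserves the finite-dimensional weight spaces of $M_1$.
So $Uv$ is killed by a nonzero polynomial in $L(0)$, and lies in $M_2$.
\end{proof}

\subsection{Convergence of the remaining factor}

In general $\pi(f)$, for $f\in\fu$, has terms which raise weights in $M_1$ and
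whose spectral flows lower weights in $M_2$. Then $e^{\pi(f)}$ need not be
defined on $M_1$ or on $\bar M_2$. We deform $\lambda$ to a loop for which this
cannot happen, obtain a differential equation there, and specialize back.

We will use the fact that a coroot is a product of loops $\exp(z^ne)$ with $e$
nilpotent. This follows from the identity
$\operatorname{diag}(z,z^{-1})=n(z)n(-1)$ in $SL(2)$, where
\begin{equation}\label{elem}
n(z)=\begin{pmatrix}1&z\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\-z^{-1}&1\end{pmatrix}
\begin{pmatrix}1&z\\0&1\end{pmatrix}.
\end{equation}

\begin{prop}\label{conv}
Let $N\geq4$, let $f_0,f\in\fu$, and let $P=\sigma_\lambda\circ\Fl(f_0)$. For
$U\in\cI(P)$, every matrix coefficient of the power series $Ue^{s\pi(f)}$ is an
entire function of $s$. The map $U\mapsto Ue^{\pi(f)}$ is a bijection from
$\cI(P)$ to $\cI(P\circ\Fl(f))$.
\end{prop}

\begin{proof}
{\it Step 1: the deformation.} In the usual coordinates, the coroot lattice of
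$SO(N)$ consists of the integer vectors with even sum. So $\lambda$ is congruent
modulo coroots to a cocharacter $\lambda_0$ with coordinates $(0,\dots,0)$ or
$(1,0,\dots,0)$. The weights of $\lambda_0$ on each $\bigwedge^l\C^N$ lie in
$\{-1,0,1\}$. By (\ref{elem}) there are $b_i=z^{n_i}e_i$, with $e_i$ nilpotent,
such that the loops
\[g_t=\lambda\exp(tb_1)\cdots\exp(tb_m)\]
satisfy $g_1=\lambda_0$. Put $f_i=\theta\cdot b_i\theta$ and
\begin{eqnarray*}
P_{s,t}&=&P\circ\Fl(tf_1)\circ\cdots\circ\Fl(tf_m)\circ\Fl(sf),\\
U_{s,t}&=&Ue^{t\pi(f_1)}\cdots e^{t\pi(f_m)}e^{s\pi(f)} .
\end{eqnarray*}
The map $P_{s,t}$ is complex, depends polynomially on $s$ and $t$, and has
reduction $(\id,1,g_t)$. By Lemma \ref{flow}, the formal series $U_{s,t}$
satisfies (\ref{main}) for $P_{s,t}$ over $\C[[s,t]]$.

{\it Step 2: a differential equation.} In this formula put $\theta=0$ and
$u=\tau_I$, with $|I|\geq4$ even. The vector $R_{P_{s,t}}(z,0)\tau_I$ equals
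$g_t(z)\tau_I$ plus even vectors of $K_N$ of lower weight. The latter are
combinations of the $L(-1)^n\tau_{I'}$ with $|I'|>|I|$. Taking residues and
integrating by parts, we obtain
\begin{equation}\label{ward}
U_{s,t}\,\pi(a)=\pi(\alpha a)\,U_{s,t}\qquad\text{for }a\in\fu[s,t].
\end{equation}
Here $\alpha$ is a $\C[s,t]$-linear operator on $\fu[s,t]$ preserving the
filtration by degree in $\theta$. On the graded piece $C[z,z^{-1}][s,t]$, where
$C=\bigwedge^l\C^N$, it acts by $g_t(z)$. In particular $\alpha$ is invertible.

The $\C[t]$-module
\[C[z,z^{-1},t]\big/\bigl(C[z,t]+g_t^{-1}C[z^{-1},t]\bigr)\]
is the first cohomology of a vector bundle on the projective line over $\C[t]$,
so it is finitely generated. Its fiber at $t=1$ is zero, because
$\C[z]+z^i\C[z^{-1}]=\C[z,z^{-1}]$ for $i\geq-1$. Hence it vanishes after
tensoring with $\C(t)$.

Let $\fu_{\geq0}$ and $\fu_{\leq0}$ be the parts of $\fu$ of nonnegative and of
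nonpositive degree. Their graded pieces are $z^{1-l/2}C[z]$ and
$z^{1-l/2}C[z^{-1}]$. By induction on $l$ we can therefore write
\[f=a_++\alpha^{-1}a_-,\qquad a_+\in\fu_{\geq0}\otimes\C(t)[s],\quad
a_-\in\fu_{\leq0}\otimes\C(t)[s].\]
Since $\partial_sU_{s,t}=U_{s,t}\pi(f)$, equation (\ref{ward}) gives
\begin{equation}\label{ode}
\partial_sU_{s,t}=U_{s,t}\,\pi(a_+)+\pi(a_-)\,U_{s,t}.
\end{equation}

{\it Step 3: specialization to $t=0$.} Fix a real $x$. The Lie algebra
$\fu_{\geq0}$ acts on $M_1^{\leq x}$, and $\fu_{\leq0}$ acts on the quotient
$M_2^{\leq x}$ of $\bar M_2$. So (\ref{ode}) induces an equation in the
finite-dimensional space $\Hom_\C(M_1^{\leq x},M_2^{\leq x})$. Both Lie algebras
are nilpotent and their actions commute. Hence this space is a direct sum of
generalized weight spaces, on each of which the action is triangular with a
single character on the diagonal. The coordinates $y_i\in\C[[s,t]]$ of $U_{s,t}$
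in one summand thus satisfy
\[\partial_sy_i=\chi\,y_i+\sum_{k<i}c_{ik}\,y_k,\qquad
\chi,c_{ik}\in\C(t)[s].\]

Suppose that the $y_i$ are not all zero. The first nonzero one satisfies
$\partial_sy=\chi y$. Since $\partial_s$ does not lower the order in $t$, the
function $\chi$ has no pole at $t=0$. Thus $\eta=\exp\int_0^s\chi\,ds$ is a unit
of $\C[[s,t]]$, and $\eta(s,0)$ is the exponential of a polynomial. Working in
$\C((t))[[s]]$, we see by induction on $i$ that $y_i/\eta$ is a polynomial in
$s$. It also lies in $\C[[s,t]]$, so $y_i(s,0)$ is a polynomial times
$\eta(s,0)$. This proves that the matrix coefficients of $U_s=Ue^{s\pi(f)}$ are
entire.

Each coefficient of (\ref{main}) for $U_s$ and $P\circ\Fl(sf)$ is a linear
relation over $\C[s]$ among finitely many matrix coefficients. It holds as a
power series, hence at $s=1$, and so $U_1\in\cI(P\circ\Fl(f))$. Finally
$\partial_s^nU_s=U_s\pi(f)^n$, and Taylor's formula gives $U_1e^{-\pi(f)}=U$.
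The same argument for $P\circ\Fl(f)$ and $-f$ shows that the map is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Compose the bijections of Lemma \ref{base}, Proposition \ref{conv} with $f_0=0$,
and Lemma \ref{transport}. For $N\leq3$ the middle step is absent, since $f=0$.
\end{proof}

\section{Existence of the change of variables on irreducible
modules}\label{exist}

\begin{lem}\label{integr}
Let $N\geq3$, let $\lambda$ be nontrivial, and let $Q\subset M_2$ be the image
of a nonzero $\phi\in\Hom_V(M_1,M_2^\lambda)$. If $N=3$, then $Q$ is integrable.
If $N\geq4$, then $Y(\omega,z)=0$ on $Q$.
\end{lem}

\begin{proof}
Since $\Delta(J,z)$ is invertible, $Q$ is a submodule of $M_2$. Choose a root
$\mathfrak{sl}_2$-triple $e_+,e_0,e_-$ with
$\operatorname{Ad}\lambda(z)\,e_+=z^{-m}e_+$ and $m\geq1$, and write $e_i(n)$
for $J^{e_i}(n)$. By (\ref{hom}),
\[\phi\,e_+(m-1)=e_+(-1)\,\phi .\]
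The operator $e_+(m-1)$ is locally nilpotent on $M_1$, so $e_+(-1)$ is locally
nilpotent on $Q$. So are $e_-(1)$ and $e_\pm(0)$. These four are the Chevalley
generators of $\widehat{\mathfrak{sl}}_2$, so $Q$ is integrable for this affine
algebra \cite[Chapter 3]{K}. This settles $N=3$.

Let $N\geq4$. The level is zero by Lemma \ref{split}, so
$[e_-(1),e_+(-1)]=-e_0(0)$. Suppose that $0\neq v\in Q$ has weight $n$ and
$e_0(0)v=iv$ with $i>0$. By the representation theory of $\mathfrak{sl}_2$, the
vector $e_+(0)^ie_-(1)^iv$ is nonzero, with eigenvalue $i$ and weight $n-i$.
Iterating contradicts the lower bound on weights. Hence $e_0(0)=0$ on $Q$, and
so $e_+(n)=0$ on $Q$ for all $n$. The elements of $K_N'$ whose fields vanish on
$Q$ thus form a nonzero ideal. By simplicity this ideal contains $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Theorem \ref{thmA}, $\cI(H;M,M)\cong\Hom_V(M,M^\lambda)$. The loop $\lambda$
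is contractible, because $g$ is and $g_0$, $g_\infty$ extend over discs. For
$N\leq2$ this forces $\lambda$ to be trivial. When $\lambda$ is trivial the
space is $\Hom_V(M,M)$.

Let $\lambda$ be nontrivial. Every nonzero submodule of $M$ contains a copy of
$M^\circ$, up to parity. So by Lemma \ref{integr} the space vanishes unless
$N=3$ and $M$ is integrable. In that case $\lambda$ is a multiple of a coroot.
By (\ref{elem}) and Lemma \ref{unip}, $\sigma_\lambda$ is a composite of flows
of Hamiltonians $z^n\theta\cdot e\theta$ with $e$ nilpotent. Remark \ref{eval}
applies to each of them. The product of the exponentials is an invertible
operator on $M$ implementing $\sigma_\lambda$, so $M\cong M^\lambda$ by Lemma
\ref{base}.

Finally, let $M$ be integrable of level $k$. Take a vector whose weight has
least real part, with $e_0(0)$-eigenvalue $i\in\mathbb Z_{\geq0}$. It is a
highest weight vector for the triple $e_-(1)$, $k-e_0(0)$, $e_+(-1)$, so
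$k-i\in\mathbb Z_{\geq0}$. The central charge of the $N=3$ algebra is $3k/2$.
\end{proof}

\section{The large $N=4$ algebra and twisted sectors}\label{ext}

\subsection{The large $N=4$ algebra}

By Lemma \ref{split}, nonzero levels for $N=4$ require passing to $K_4'$. Write
$\vartheta=\theta^1\theta^2\theta^3\theta^4$. In $K_4'$ the generator
$\tau_{1234}$ is replaced by the current $\upsilon=L(-1)\tau_{1234}$. Let $V$ be
as in Section \ref{vosa} with $K_4'$ in place of $K_4$, and assume that
$\upsilon(0)=0$ on $V$. This holds if $V$ is generated by the large $N=4$
algebra, at any levels.

Call $f$ {\it exact} if $\Res_zf_{1234}=0$. Regular Hamiltonians, Hamiltonians
of negative degree and all brackets are exact. For exact $f$, define $\pi(f)$
with last term $-\Res_z(\int f_{1234})Y(\upsilon,z)$, for any choice of
primitive. On $V$ this does not depend on the choice. Hence $R_H$ is defined for
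every $H$, and (\ref{comm}) and Lemma \ref{flow} hold for exact $f$.

\begin{thm}
For $H$ of type $\lambda=z^b$ there is $x\in\Lambda^0$, independent of $V$, such
that for all modules $M_1$ and $M_2$,
\[\cI(H;M_1,M_2)\cong\Hom_V\bigl(M_1,M_2^{J^b-x\upsilon}\bigr).\]
\end{thm}

\begin{proof}
In the proof of Lemma \ref{factor}, replace $\fa_0$ by its exact part and $\fu$
by the abelian Lie algebra $\Lambda^0[z,z^{-1}]\vartheta$. The flows of the
latter commute with $\sigma_\lambda$. Absorb the regular part of the middle
Hamiltonian into $F_0$, and its part of negative degree into $F_\infty$. Then
\[H=F_\infty\circ\sigma\circ F_0,\qquad
\sigma=\sigma_\lambda\circ\Fl(xz^{-1}\vartheta),\]
and only exact Hamiltonians are needed for $\gamma_{F_0}$ and $\xi_{F_\infty}$.
So $\cI(H)\cong\cI(\sigma)$ as in Lemma \ref{transport}. The map $\sigma$ is
polynomial and fixes the points $(z,0)$. Since $\log(1+w/z)$ is a primitive of
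$(z+w)^{-1}$, we have $R_\sigma(z,0)=\Delta(J^b-x\upsilon,z)$. These are the
only properties of $\sigma$ used in the proof of Lemma \ref{base}.
\end{proof}

\subsection{Twisted sectors}

Let $N\leq3$. The subgroup $\{\pm1\}\times G$ of $\C^\times\times G$ acts on $V$
by automorphisms. Let $\mu_1,\mu_2$ be elements of it with $\mu_i^k=1$. Put
$\zeta=z^{1/k}$, and let $\varepsilon$ be the deck transformation
$\zeta\mapsto e^{2\pi\sqrt{-1}/k}\zeta$. Let $M_i$ be a $\mu_i$-twisted module,
with the convention $Y(\mu_iu,\varepsilon z)=Y(u,z)$ and the grading
restrictions of Section \ref{vosa}. The Ramond sector is the case $k=2$ and
$\mu_i=(-1,1)$.

Put $\hat\mu_i=\varepsilon\circ\ell_{\mu_i}$. Let $H$ be a change of variables
between the $k$-fold covers of $A$ and $A'$ which preserves winding numbers and
satisfies $H\circ\hat\mu_1=\hat\mu_2\circ H$. Define $\cI(H;M_1,M_2)$ as before,
using functions of $\zeta$.

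\begin{thm}
There are a cocharacter $\lambda(\zeta)=\zeta^b$ and $a\in\{\pm1\}\times G$,
depending only on $H$ and the $\mu_i$, such that $\cI(H;M_1,M_2)$ is isomorphic
to the space of maps $\phi:M_1\to M_2$ with
\[\phi\,Y(u,z)=Y(\Delta(J^b/k,z)\,au,z)\,\phi\qquad\text{for all }u\in V.\]
\end{thm}

\begin{proof}
If $f$ is $\hat\mu_i$-invariant, then $\sum_If_I(z)Y(\tau_I,z)$ has only
integral powers of $z$ on $M_i$. So $\pi(f)$ is defined, and the twisted
commutator formula gives (\ref{comm}) and Lemma \ref{flow} for such $f$. It
suffices to factor $H$ using invariant Hamiltonians.

The map $h$ descends to $A$, and the uniformizing maps $p$ and $q$ lift to the
covers. We choose the lifts so that $p=q\circ h$ and $q$ is tangent to the
identity at infinity. Now $g$ defines a $G$-bundle on the $\zeta$-sphere which
is equivariant under the $k$-th roots of unity. For reductive $G$, every such
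bundle reduces equivariantly to a maximal torus \cite[Variation 1]{MT}; for
$G=\C$ it is equivariantly trivial. Moving constants to the middle, we get
\[g\circ p^{-1}=g_\infty\,\lambda(\zeta)\,a_G\,g_0,\qquad
g_0(0)=g_\infty(\infty)=1,\quad a_G\in G,\]
where $g_0$ is equivariant for $\mu_1$ and $g_\infty$ for $\mu_2$. Choose $t$
such that the lift of $p$ is $e^{t/k}\zeta+\cdots$, and take $r_0(0)=e^{t/2}$.
Let $a=(\pm1,a_G)$, where the sign is the constant $r/((r_\infty\circ p)r_0)$.

Put $\sigma=E_{\id,1,\lambda(\zeta)}\circ\ell_a$. Then
$H=E_\infty\circ\sigma\circ n\circ E_0$. Here $E_0$ is $\Fl(tz)$ composed with
the flow of an invariant Hamiltonian of positive degree, and $E_\infty$ is the
flow of an invariant Hamiltonian of negative degree. Since $N\leq3$, the map $n$
is the flow of an invariant Hamiltonian with coefficients in $\fm$. By
averaging, the decomposition $\fn=\fa_\infty+\fa_0$ restricts to invariant
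Hamiltonians. As before we obtain $H=F_\infty\circ\sigma\circ F_0$, and the
proofs in Section \ref{formal} give $\gamma_{F_0}$ on $M_1$ and $\xi_{F_\infty}$
on $\bar M_2$. Finally $R_\sigma(z,0)=\Delta(J^b/k,z)a$, and $a$ preserves
weights. So the proofs of Lemmas \ref{transport} and \ref{base} apply with
Laurent polynomials in $\zeta$.
\end{proof}

\end{document}
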